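\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand\sbl[1]{\langle#1\rangle}
\newcommand\iv{^{-1}}
\newcommand\gauss[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Almost All Finite Moufang Loops Are Extra Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $2^m\le x<2^{m+1}$, then all but an exponentially small proportion of the Moufang loops of order at most $x$ are nonassociative extra loops of order $2^m$, with a central boolean Frattini subloop. There is an explicit asymptotic formula for the number of Moufang loops of order at most $x$, and also for the number of order $p^m$ when $p=2$ or $3$. The latter number is $p^{9m^4/512+O(m^2)}$. For $p\ge5$, there are only $p^{O(m^3)}$ Moufang loops of order $p^m$.
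\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $Q$ be a Moufang loop whose order is a power of the prime $p$, and let $\Phi$ be its Frattini subloop. $Q$ has \emph{type} $(r,s)$ iff $|Q:\Phi|=p^r$ and $|\Phi|=p^s$. $Q$ has \emph{$\Phi$-class $\le2$} iff $\Phi$ is central and elementary abelian.
\end{definition}

An \emph{extra loop} is a conjugacy closed Moufang loop. These loops go back to Fenyves \cite{Fe}. By Chein and Robinson \cite{CR}, a Moufang loop is extra iff all its squares lie in the nucleus, so every Moufang $2$-loop of $\Phi$-class $\le2$ is extra. Kinyon and Kunen \cite{KK} developed a structure theory for finite extra loops, constructed such loops from prescribed associators, and counted those of order $16p$. Extra loops look like a very special class of Moufang loops. We shall show that in the finite case, they are the typical ones.

Loops are counted up to isomorphism. Using Gaussian binomial coefficients, let
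\[
h_r=r+\binom r2+\binom r3=\frac{r^3+5r}{6},\qquad
E_p(m)=\sum_{r+s=m}\frac{1}{|\GL_r(p)|}\gauss{h_r}{s}_p .
\]
The letter $c$ in an exponent denotes a positive absolute constant.

\begin{theorem}\label{thm:all}
For $2^m\le x<2^{m+1}$, the number of Moufang loops of order at most $x$ is
\[
\big(1+O(2^{-cm^3})\big)\,E_2(m).
\]
All but a proportion $O(2^{-cm^3})$ of them are nonassociative extra loops of order $2^m$ and $\Phi$-class $\le2$.
\end{theorem}

\begin{theorem}\label{thm:p}
For $p\in\{2,3\}$, the number of Moufang loops of order $p^m$ is
\[
\big(1+O(p^{-cm^3})\big)\,E_p(m)\ =\ p^{\frac{9}{512}m^4+O(m^2)} .
\]
All but a proportion $O(p^{-cm^3})$ of them have $\Phi$-class $\le2$.
\end{theorem}

The nonassociative Moufang loops have been listed for orders less than $64$ \cite{Ch,GMR}, for orders $64$ and $81$ \cite{NV}, and for order $243$ \cite{SZ}. Hsu \cite{Hs} described those of class two by cubic forms, and O'Brien and Vojt\v{e}chovsk\'y \cite{OV} counted the code loops up to order $512$. We know of no earlier asymptotic count of Moufang loops.

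For groups, Higman \cite{Hi} and Sims \cite{Si} showed that there are $p^{(2/27+o(1))m^3}$ of order $p^m$, and Pyber \cite{Py} proved the corresponding upper bound for arbitrary orders. The conjecture that almost all finite groups are $2$-groups was settled recently by Su and Xia \cite{SX}, who also obtained class two and an asymptotic formula; see also Li and Qiao \cite{LQ}. We do not use these two papers. Our lower bound is Higman's construction with Hsu's forms as input. The upper bounds need other methods, because the associators dominate the count, and because the groups attached to a Moufang loop of order $2^m$ can have order $2^{cm^2}$. One of our themes, that a noncentral associator imposes strong conditions on the loop, appears for extra loops in \cite{KK}, \S6.

Basic facts are collected in \S\ref{sec:basic}. In \S\ref{sec:ext} we bound the number of central extensions of a Moufang $p$-loop. In \S\ref{sec:deg} we show that a typical extension has many inner automorphisms, and that these force the Frattini subloop into the center. Theorem \ref{thm:p} follows in \S\ref{sec:p}. We turn to groups with triality in \S\ref{sec:tri}, estimate their cohomology in \S\ref{sec:coh}, and prove Theorem \ref{thm:all} in \S\ref{sec:all}. The classification of finite simple groups is used only in \S\S\ref{sec:tri}--\ref{sec:all}.

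\section{Basic Facts}\label{sec:basic}

All loops are finite, and $\log$ means $\log_2$. As in \cite{KK}, translations act on the right, $R(x,y)=R_xR_yR_{xy}\iv$, and $(x\cdot yz)(x,y,z)=xy\cdot z$. Also $[x,y]=x\iv y\iv xy$. The nucleus and center are $N(Q)$ and $Z(Q)$.

\begin{lemma}\label{lem:known}
In a Moufang loop $Q$:
\begin{itemize}
\item[1.] If $(x,y,z)=1$, then $\sbl{x,y,z}$ is a group. In particular, $Q$ is diassociative.
\item[2.] If $(w,x,y)=1$ for all $x,y$, then $w\in N(Q)$.
\item[3.] $\theta=R(x,y)$ is a pseudoautomorphism with companion $c=[x,y]$; that is, $u\theta\cdot(v\theta\cdot c)=(uv)\theta\cdot c$ for all $u,v$.
\item[4.] If $Q$ is a $p$-loop, then $Q$ is centrally nilpotent, and $\Phi(Q)$ is the least normal subloop with an elementary abelian quotient.
\end{itemize}
\end{lemma}

(1), (2), (3) are in Bruck \cite{Br}, Ch.~VII. The nilpotence in (4) is due to Glauberman and Wright \cite{Gl,GW}, and the rest is in \cite{Br}, Ch.~VI. Note that a pseudoautomorphism with a central companion is an automorphism.

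Through \S\ref{sec:p}, $Q$ is a Moufang $p$-loop, $\Phi=\Phi(Q)$, and $V=Q/\Phi$, a vector space over $\FF_p$.

\begin{lemma}\label{lem:second}
Let $C\le Z(Q)$ be elementary abelian, and let $w$ be central modulo $C$. Then:
\begin{itemize}
\item[1.] $(x,y)\mapsto(w,x,y)$ induces an alternating bilinear map $V\times V\to C$.
\item[2.] $(xw)R(a,b)=xR(a,b)\cdot w\cdot(w,a,b)$ for all $x,a,b\in Q$.
\end{itemize}
\end{lemma}

\begin{proof}
$R(x,w)$ has a central companion, so it is an automorphism. It sends $y$ to $y\,(y,x,w)$, so $y\mapsto(y,x,w)$ is a homomorphism. Passing to the opposite loop, so is $y\mapsto(w,x,y)$. The Moufang law $(wx\cdot y)x=w\cdot xyx$ gives
\[
(w,xy,x)=(w,x,y)\iv=(w,x,xy)\iv .
\]
So the map is skew-symmetric, and (1) follows.

For (2), let $\theta=R(a,b)$ and $c=[a,b]$. Then $w\theta=w\,(w,a,b)$. Since $c\in\Phi$, the elements $w,x\theta,c$ associate by (1). Now cancel $c$ in $x\theta\cdot(w\theta\cdot c)=(xw)\theta\cdot c$.
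\end{proof}

In particular, $(w,a,b)$ is multiplicative in $w$ as long as $w$ is central modulo $C$.

\begin{lemma}\label{lem:test}
Let $C\le Z(Q)$ be elementary abelian. Suppose that $\theta\in\Aut(Q)$ fixes $\Phi$ pointwise and fixes $a,b$ modulo $C$, and that $x\theta=xw$, where $w$ is central modulo $C$. Then:
\begin{itemize}
\item[1.] $(w,a,b)=1$.
\item[2.] If $w\in N(Q)$, then $[w,a]=1$.
\item[3.] If $w\in Z(Q)$, then $w^p=1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $u\in\Phi$, $\sbl{w,x,u}$ is a group by Lemma \ref{lem:second}. The element $x\iv ux\in\Phi$ is fixed by $\theta$, and is also sent to its conjugate by $w$. So $w$ commutes with $\Phi$, and $xw\cdot u=xu\cdot w$ for all $u\in\Phi$.

Write $xR(a,b)=xu$ with $u\in\Phi$. Since $\theta$ commutes with $R(a,b)$,
\[
xw\cdot u=(xw)R(a,b)=xu\cdot w\cdot(w,a,b),
\]
which gives (1). For (2), apply $\theta$ to $a\iv xa=xu$, where again $u\in\Phi$, and compute in the group $\sbl{w,x,a}$. For (3), apply $\theta$ to $x^p\in\Phi$.
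\end{proof}

\section{Central Extensions}\label{sec:ext}

Consider the maps $f:Q\times Q\to\FF_p$, with $f(1,x)=f(x,1)=0$, for which
\[
(x,\alpha)(y,\beta)=(xy,\ \alpha+\beta+f(x,y))
\]
defines a Moufang loop. They form a vector space. Let $H^2(Q)$ be its quotient by the coboundaries, as in \cite{NV}, and let $h(Q)=\dim H^2(Q)$. Write $Q_\xi$ for the extension given by $\xi\in H^2(Q)$. Central extensions by $\FF_p^k$ are classified by $H^2(Q)^k$.

If a loop word has the value $1$ at certain elements $x$ of $Q$, then its value at the lifts $(x,0)$ lies in $\FF_p$ and is linear in $f$. We use this linearity without further comment.

\begin{definition}
Fix $x_1,\dots,x_r\in Q$ mapping to a basis of $V$. Let $F$ be the free group on symbols $\gamma_{ij}$, $i<j$, and let $\omega:F\to\Lambda^2V$ be the homomorphism with $\gamma_{ij}\mapsto x_i\wedge x_j$. Let $F$ act on $Q\times Q$ by
\[
(u,v)\gamma_{ij}=\big(uR(x_i,x_j),\ vR(x_i,x_j)\cdot[x_i,x_j]\big).
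\]
\end{definition}

Each $\kappa\in F$ then acts as $(u,v)\mapsto(u\theta_\kappa,\,v\theta_\kappa\cdot c_\kappa)$, where $\theta_\kappa$ is a pseudoautomorphism with companion $c_\kappa\in\Phi$. The map $\theta_\kappa$ is trivial on $V$ and fixes the center pointwise. If $Q$ has type $(r,s)$, then the $\kappa$ with $c_\kappa=1$ for which $\theta_\kappa$ fixes $k$ given elements form a subgroup of index at most $p^{(k+1)s}$.

Using lifts of the $x_i$, the group $F$ also acts on each $Q_\xi\times Q_\xi$, and the choice of lifts does not matter. Suppose that $w\in Q_\xi$ maps into $Z(Q)$. By Lemma \ref{lem:second}, $(w,\cdot,\cdot)$ defines a functional $\mu_w$ on $\Lambda^2V$, and
\begin{equation}\label{eq:action}
w\theta_\kappa=w\cdot\mu_w(\omega(\kappa))\qquad(\kappa\in F).
\end{equation}

\begin{lemma}\label{lem:h}
\mbox{}
\begin{itemize}
\item[1.] A class in $H^2(V)$ is determined by the $h_r$ values $(x_k,x_i,x_j)$ for $i<j<k$, $[x_j,x_i]$ for $i<j$, and $x_i^p$. For $p\in\{2,3\}$, these values may be prescribed arbitrarily.
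\item[2.] If $Q$ has type $(r,s)$, then $h(Q)\le h(V)+s(4s+r+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b\in Z(Q)$ have order $p$, and let $w\in Q_\xi$ be a lift of $b$. The quantities
\begin{equation}\label{eq:data}
\mu_w,\qquad [w,x_1],\dots,[w,x_r],\qquad w^p
\end{equation}
are linear in $\xi$. If they all vanish, then $w$ is central of order $p$, so $\xi$ is inflated from $Q/\sbl b$.

Taking $Q=V$ and $b=x_r$, the first part of (1) follows by induction. For the second part, pull back three extensions along the coordinate projections of $V$: the cyclic group of order $p^2$, a nonabelian group of order $p^3$, and a nonassociative extension of $\FF_p^3$. For the last, use the Cayley loop if $p=2$ and a nonassociative commutative Moufang loop of order $81$ and exponent $3$ if $p=3$. The resulting system of values is triangular.

For (2), assume $s>0$. The last nontrivial term of the lower exponent-$p$ central series is generated by commutators, associators and $p$th powers. So we may choose $b\in\Phi\cap Z(Q)$, of order $p$, which is a single commutator, associator or $p$th power. It involves at most three elements of $Q$. Let $w$ be the same expression in lifts of these elements; it does not depend on the lifts.

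Let $F_1$ consist of the $\kappa$ which, acting on $Q$, have $c_\kappa=1$ and fix these elements. Then $|F:F_1|\le p^{4s}$, and $F_1$ does not depend on $\xi$. For $\kappa\in F_1$, the companion of $\theta_\kappa$ in $Q_\xi$ is central, so $\theta_\kappa\in\Aut(Q_\xi)$, and hence $w\theta_\kappa=w$. By \eqref{eq:action}, $\mu_w$ vanishes on $\omega(F_1)$, which has codimension at most $4s$. So the data \eqref{eq:data} range over a space of dimension at most $4s+r+1$, and
\[
h(Q)\le h(Q/\sbl b)+4s+r+1 .
\]
Now use induction on $s$.
\end{proof}

Part (1) is due to Hsu \cite{Hs}. By Lemma \ref{lem:second}, the associator of $V_\xi$ is an alternating trilinear form. So for $p\in\{2,3\}$, the associator maps $H^2(V)$ onto $(\Lambda^3V)^*$.

\section{Degenerate Extensions}\label{sec:deg}

In this section, $p\in\{2,3\}$. Let $F_Q$ be the kernel of the action of $F$ on $Q\times Q$. If $\kappa\in F_Q$, then $\theta_\kappa$ is an automorphism of $Q_\xi$ which is trivial on $Q$ and on $\FF_p$. So it has the form $x\mapsto x\cdot\ell_\kappa^\xi(x)$ with $\ell_\kappa^\xi\in V^*$. The functional $\ell_\kappa^\xi$ is additive in $\kappa$ and linear in $\xi$.

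\begin{definition}
The class $\xi$, or the extension $Q_\xi\to Q$, is \emph{degenerate} iff the subspace $\{\ell_\kappa^\xi:\kappa\in F_Q\}$ of $V^*$ has dimension at most $5r/6$.
\end{definition}

\begin{lemma}\label{lem:rare}
If $Q$ has type $(r,s)$, where $s\le2r/5$ and $r$ is large, then the proportion of degenerate classes in $H^2(Q)$ is at most $p^{-r^3/300}$.
\end{lemma}

\begin{proof}
An element of $F$ with $c_\kappa=1$ which fixes $x_1,\dots,x_r$ lies in $F_Q$. So $\Omega=\omega(F_Q)$ has codimension at most $(r+1)s$ in $\Lambda^2V$.

If $\xi$ is degenerate, then all the $\ell_\kappa^\xi$ vanish on some $U\le V$ of dimension $u=\lceil r/6\rceil$. For fixed $U$, this is a linear condition on $\xi$. To estimate its rank, let $\xi$ be inflated from a class in $H^2(V)$ with associator $\delta\in(\Lambda^3V)^*$. By \eqref{eq:action}, $\ell_\kappa^\xi(x)=\delta(x\wedge\omega(\kappa))$. Since $\delta$ is arbitrary, the rank is at least
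\begin{align*}
\dim(U\wedge\Omega)&\ge\binom r3-\binom{r-u}3-u(r+1)s\\
&\ge\Big(\frac{91}{1296}-\frac1{15}\Big)r^3-O(r^2).
\end{align*}
The coefficient of $r^3$ exceeds $1/300$, and there are at most $p^{r^2}$ choices for $U$.
\end{proof}

Define $Z_0=1$, and let $Z_{i+1}/Z_i$ consist of the elements of $\Phi/Z_i$ which are central in $Q/Z_i$ and have order dividing $p$. This series ends at $\Phi$, and $Q$ has $\Phi$-class $\le2$ iff $Z_1=\Phi$.

\begin{lemma}\label{lem:many}
Let $Q$ have type $(r,s)$, where $s\le2r/5$ and $r$ is large, and let $|\Phi:Z_1|=p^k$. Then there are normal subloops
\[
\Phi=N_0>N_1>\dots>N_k=Z_1
\]
such that each $Q/N_j\to Q/N_{j-1}$ is a central extension by $\FF_p$, and at least $k/5$ of these extensions are degenerate.
\end{lemma}

\begin{proof}
Fix $i\ge1$. Let $P=Q/Z_{i-1}$ and $C=Z_i/Z_{i-1}$, and suppose that $C<B\le Z_{i+1}/Z_{i-1}$, with $|B:C|=p^t$ and $t\le r/10$. We claim that there is a $B_0\ge C$ of index $p$ in $B$ such that $P/B_0\to P/B$ is degenerate.

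Since $B>C$, there is a nontrivial homomorphism $g:B\to C$, trivial on $C$, of one of the following forms:
\begin{itemize}
\item $g(w)=(w,a,b)$, if $B\not\le N(P)$;
\item $g(w)=[w,a]$, if $B\le N(P)$ but $B\not\le Z(P)$;
\item $g(w)=w^p$, if $B\le Z(P)$.
\end{itemize}
Here $a,b\in P$ are suitably chosen, and are $1$ when not needed. Factor out a hyperplane of $C$ which does not contain the image of $g$. We may then assume that $|C|=p$, and we set $B_0=\ker g$.

Let $F_{P/B}$ act on $P\times P$. We pass to a subgroup in three steps. First require $c_\kappa=1$. This costs an index of at most $|B|=p^{t+1}$, and makes $\theta_\kappa$ an automorphism. Next require that $\theta_\kappa$ fix $a,b$ modulo $C$, which costs at most $p^{2t}$. Now $x\mapsto x\iv\cdot x\theta_\kappa$ induces a homomorphism $P\to B/C$, which is trivial on $\Phi(P)$. So on $\Phi(P)$ it is a homomorphism into $C$. Requiring this one to be trivial costs at most $p^s$.

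For $\kappa$ in the resulting subgroup, Lemma \ref{lem:test} gives $x\iv\cdot x\theta_\kappa\in B_0$ for all $x$. That is, $\ell_\kappa=0$ for the extension $P/B_0\to P/B$. So the $\ell_\kappa$, for $\kappa\in F_{P/B}$, form a space of dimension at most $s+3t+1\le5r/6$. This proves the claim.

Apply the claim repeatedly, to $B$, then to $B_0$, and so on. This yields $\min(\dim Z_{i+1}/Z_i,\lfloor r/10\rfloor)$ degenerate steps at the bottom of the layer $Z_{i+1}/Z_i$. Refine the rest of each layer arbitrarily. The number of degenerate steps is then at least $\min(k,\lfloor r/10\rfloor)$, which is at least $k/5$ because $k\le2r/5$.
\end{proof}

\section{Loops of Prime Power Order}\label{sec:p}

We continue to assume that $p\in\{2,3\}$.

\begin{proposition}\label{prop:types}
Among the Moufang $p$-loops of type $(r,s)$:
\begin{itemize}
\item[1.] The total number is at most $p^{sh_r+O((r+s)^3)}$.
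\item[2.] At most $p^{sh_r}$ have $\Phi$-class $\le2$.
\item[3.] If $s\le2r/5$, then the number of the others is $O(p^{sh_r-cr^3})$.
\end{itemize}
\end{proposition}

\begin{proof}
Such a loop is obtained from $V$ by $s$ central extensions by $\FF_p$, so (1) follows from Lemma \ref{lem:h}. The loops in (2) are given by elements of $H^2(V)^s$.

For (3), we may assume that $r$ is large. Fix $k\ge1$, and count the loops with $|\Phi:Z_1|=p^k$, together with generators $x_1,\dots,x_r$. Use the series of Lemma \ref{lem:many}. For every $j\le k$,
\[
h(Q/N_j)\le h:=h_r+k(4k+r+1).
\]
There are at most $2^k$ ways to say which steps are degenerate. At each of the $k$ steps, there are at most $p^h$ classes and $p^r$ ways to lift the generators. At a degenerate step, Lemma \ref{lem:rare} saves a factor $p^{r^3/300}$. Finally, there are at most $p^{(s-k)h}$ extensions of $Q/Z_1$ by $Z_1\cong\FF_p^{s-k}$. So the number of loops is at most $p$ to the power
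\[
sh+k(r+1)-\frac{kr^3}{1500}\ =\ sh_r+O(kr^2)-\frac{kr^3}{1500}.
\]
Now sum over $k\ge1$.
\end{proof}

The function $(m-r)r^3/6$ on $[0,m]$ has its maximum, $9m^4/512$, at $r=3m/4$ only. Hence
\begin{equation}\label{eq:max}
\max_{r+s=m}sh_r=\tfrac9{512}m^4+O(m^2),
\end{equation}
and $\log_pE_p(m)$ has the same value up to $O(m^2)$. Outside the range $5m/7\le r\le9m/10$, the quantity $sh_r$ is smaller by at least $cm^4$ when $m$ is large. Note that $r\ge5m/7$ is equivalent to $s\le2r/5$.

\begin{proof}[Proof of Theorem \ref{thm:p}]
By Proposition \ref{prop:types}, we need only count the loops of $\Phi$-class $\le2$ with $r$ in the above range. A central extension of $V$ by an elementary abelian group $A$ is given by a linear map $A^*\to H^2(V)$, and $A$ is its Frattini subloop iff this map is injective. So our loops correspond to the orbits of $\GL(V)$ on the $s$-dimensional subspaces of $H^2(V)$.

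Let $1\ne g\in\GL(V)$. We check that each eigenspace of $g$ on $H^2(V)$ has codimension at least $\binom{r-2}2$. If $g$ is not a scalar, choose $v$ with $v,vg$ independent. For $y\in\Lambda^2V$ and $\lambda\in\FF_p$,
\[
v\wedge\big((v\wedge y)(g-\lambda)\big)=v\wedge vg\wedge yg .
\]
So $g-\lambda$ has rank at least $\binom{r-2}2$ on $\Lambda^3V$, and $(\Lambda^3V)^*$ is a quotient of $H^2(V)$. If $g$ is a scalar, then $p=3$ and $g=-1$. It acts as $-1$ on associators and as $1$ on commutators, so the bound holds again.

A $g$-invariant subspace either lies in an eigenspace or contains two independent vectors $\xi,\xi g$. So the number of invariant subspaces of dimension $s$ is at most
\[
2p^{s(h_r-\binom{r-2}2)}+p^{(s-1)h_r}=O(p^{sh_r-cm^3}).
\]
There are at least $p^{s(h_r-s)}$ subspaces in all, and $|\GL(V)|\le p^{m^2}$. By Burnside's orbit counting lemma, the number of orbits is
\[
\big(1+O(p^{-cm^3})\big)\gauss{h_r}{s}_p\Big/|\GL_r(p)| .\qedhere
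\]
\end{proof}

We record one more estimate for later use.

\begin{corollary}\label{cor:top}
Let $j=r+s+z$ with $z\ge0$. The number of Moufang $2$-loops of type $(r,s)$, multiplied by $2^{zh_r}$, is at most $2^{9j^4/512+O(j^2)}$.
\end{corollary}

\begin{proof}
If $s+z\le2r/5$, use \eqref{eq:max} and parts (2), (3) of Proposition \ref{prop:types}. Otherwise $r<5j/7$, and the loss of $cj^4$ in $(s+z)h_r$ absorbs the error in part (1).
\end{proof}

\section{Triality}\label{sec:tri}

\begin{definition}
A \emph{triality group} is a finite group $H$, together with a conjugacy class $D$ of involutions generating $H$ and a surjective homomorphism $\pi:H\to S_3$, such that $(de)^3=1$ whenever $d,e\in D$ and $d\pi\ne e\pi$. Let $G=G(H)=\ker\pi$.
\end{definition}

The fibers of $\pi$ divide $D$ into three parts $D_1,D_2,D_3$. If $d,e$ lie in different parts, then $f=ded=ede$ lies in the third, and we call $\{d,e,f\}$ a \emph{line}. The lines form a Latin square, the \emph{square} of $H$, of order $n(H)=|D_1|$. Squares are taken up to isotopy. The quotient of $H$ by a normal subgroup contained in $G$ is again a triality group.

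\begin{lemma}\label{lem:dict}
\mbox{}
\begin{itemize}
\item[1.] The squares of triality groups are exactly the multiplication tables of finite Moufang loops.
\item[2.] Among the triality groups with a given square, there is a \emph{universal} one, which is a central extension of all the others.
\item[3.] If the loop of $H$ has $k$ generators, then $H$ is generated by $k+2$ elements of $D$. In particular, $2+\log n(H)$ elements suffice.
\item[4.] If $G$ is a nonabelian simple group, then $H$ is generated by $5$ elements of $D$.
\end{itemize}
\end{lemma}

This correspondence comes from Glauberman \cite{Gl} and Doro \cite{Do}; we use the form given by Hall \cite{Ha}. For (2), the square determines the conjugation action of $D$ on itself, and the universal group is presented by the relations $d^2=1$ and these conjugation relations. (3) holds because subloops correspond to subsquares through a fixed line. In (4), the loop is a Paige loop by Liebeck \cite{Li}, and Paige loops have three generators by Vojt\v{e}chovsk\'y \cite{Vo}.

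We also use three standard consequences of the classification (see \cite{AG,At}). A nonabelian simple group $T$ has two generators; its Schur multiplier $M(T)$ has order at most $|T|$; and there are at most two such groups of each order.

For a chief factor $U$ of $H$ inside $G$, let $n(U)=|U:C_U(d)|$, where $d\in D$. So $n(U)=1$ iff $U$ is central.

\begin{lemma}\label{lem:tri}
In a triality group $H$:
\begin{itemize}
\item[1.] $D\cap dZ(H)=\{d\}$. Hence $H/Z(H)$ has the same square as $H$ and has trivial center.
\item[2.] If $U\le G$ is a minimal normal subgroup, then $n(H)=n(H/U)\,n(U)$.
\item[3.] If $H$ acts transitively on a set with more than one point, then each $d\in D$ moves at least half of the points.
\item[4.] If $G\ne1$, then there is a $B\le G$ which is minimal among the noncentral normal subgroups of $H$. For any such $B$, we have $B=[B,H]$, and $B/(B\cap Z(H))$ is a noncentral chief factor.
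\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $z$ be central with $dz\in D$, and take $e$ in another part. Then $z^2=(dz)^2=1$ and $z^3=(dze)^3=1$. So $z=1$, and any element of the second center centralizes $D$.

(2) If $d'\in D\cap dU$ and $e$ lies in another part, then $d'$ is the conjugate of $d$ by $edd'e\in U$. So $D\cap dU=d^U$.

(3) The elements of $D$ fixing a given point either lie in one part or form a proper subsquare. So there are at most $|D|/2$ of them. Now count fixed pairs in two ways.

(4) If $G$ is central, then $|D|=3$ by (1), so $G=1$. Otherwise $B$ exists, and all smaller normal subgroups are central. By (1), $[B,H]$ is not central, so it equals $B$.
\end{proof}

A triality group may be much larger than any fixed power of $n(H)$. The next lemma shows that only its central chief factors are responsible for this.

\begin{lemma}\label{lem:size}
If $U$ is a noncentral chief factor of $H$ inside $G$, then $|U|\le n(U)^5$.
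\end{lemma}

\begin{proof}
First, let $B\le G$ be a quasisimple normal subgroup of $H$ with $Z(B)\le Z(H)$, and let $S$ be generated by a line. By Lemma \ref{lem:tri}(1), the conjugates in $BS$ of an involution of $S$ generate $BS$. So $BS$ is a triality group. By Lemma \ref{lem:dict}(4), applied to $BS/Z(B)$, some $5$ elements of $D$ generate a subgroup containing $B$.

Suppose that $U=T^k$ is nonabelian. We may assume that $U$ is a subgroup. If $k=1$, then five elements of $D$ have no common nontrivial fixed point on $U$, so $|U|\le n(U)^5$. If $k>1$, then $d$ interchanges at least $k/4$ pairs of factors, by Lemma \ref{lem:tri}(3). So $n(U)\ge|T|^{k/4}$.

Now suppose that $U$ is an irreducible $\FF_pH$-module, and let $n(U)=p^k$. A subgroup generated by $j$ elements of $D$ fixes a subspace of codimension at most $jk$. Factoring out $C_G(U)$, we may assume that $G$ is faithful on $U$. If $G=1$, then $\dim U\le2$. Otherwise take $B$ as in Lemma \ref{lem:tri}(4). If $U$ is not homogeneous as a $B$-module, apply Lemma \ref{lem:tri}(3) to its homogeneous components to get $\dim U\le4k$. So assume that it is homogeneous.

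If $B$ is solvable, then $B'\le Z(H)$. Choose $b\in B$ with $x=d^bd\ne1$. By Lemma \ref{lem:tri}(1), $x\notin Z(H)$. If $B$ is abelian, then $x$ fixes no nonzero vector, so $\dim U\le2k$. If not, then $Z(B)\le Z(H)$, so some $[x,y]$ with $y\in B$ is a nontrivial element of $Z(H)$. It fixes no nonzero vector and is a product of four elements of $D$, so $\dim U\le4k$.

If $B$ is not solvable, then it is a central product of quasisimple groups, permuted transitively by $H$. Let $T$ be one of them. By homogeneity, $C_U(T)=0$, so it suffices to find five elements of $D$ generating a subgroup which contains $T$. We have done this if $T=B$. Otherwise choose $d$ with $T^d\ne T$, and write $T=\sbl{a,b}$. The subgroup $\sbl{d,d^a,d^b,d^{ba}}$ contains
\[
x=a\iv a^d,\qquad y=b\iv b^d,\qquad y^ay\iv=[a,b].
\]
Now $[a,b]$ is noncentral in $T$, and $x,y$ act on $T$ as $a\iv,b\iv$. So this subgroup contains $T$.
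\end{proof}

Let $W_p$ be the two-dimensional irreducible $\FF_pS_3$-module if $p\ne3$, and the sign module if $p=3$. Every triality group acts on $W_p$ through $\pi$, and $n(W_p)=p$.

\begin{lemma}\label{lem:small}
Let $U$ be a noncentral chief factor of $H$ inside $G$ which is a $p$-group. If $G$ centralizes $U$, then $U\cong W_p$. Otherwise $U$ has dimension at least $3$ over the field $\End_H(U)$.
\end{lemma}

\begin{proof}
Let $\{d,e,f\}$ be a line, and let $\rho=de$. The equations $(d^ue)^3=1$, for $u\in U$, say that $(1-d)(1+\rho+\rho^2)=0$ on $U$. This excludes the sign module for $p\ge5$, and the first statement follows.

Suppose that the dimension is at most $2$; we show that $G$ acts trivially. This is clear in dimension $1$, since $G\le H'$. In dimension $2$, we have $\det\rho=1$ and $\rho^3=1$. Hence $1+\rho+\rho^2=0$, unless $p\ne3$ and $\rho=1$; and that would give $d=1$. So on $U$, for every line,
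\[
de+ed=-1,\qquad d+e+f=0 .
\]
Let $d,d'$ lie in the same part, and let $\delta=d-d'$. By the first equation, $\delta$ anticommutes with the other two parts, and by the second, with all of $D$. So $\ker\delta$ is a submodule. Also $\delta^2=2-dd'-d'd=d\delta+\delta d=0$. Hence $\delta=0$. Since $G$ is generated by such products $dd'$, it acts trivially.
\end{proof}

Extensions by $W_p$ correspond to central extensions of the loop. As usual, $O^p(G)$ is the least normal subgroup of $G$ with a $p$-group as quotient.

\begin{lemma}\label{lem:central}
Let $X$ be a triality group, let $K=O^p(G(X))$, and let $P$ be a loop with the same square as $X/K$. Then the triality groups which are extensions of $X$ by $W_p$ have at most $p^{h(P)}|M(K)|_p^2$ different squares.
\end{lemma}

\begin{proof}
Write $W=W_p$. In any group extension $E$ of $X$ by $W$, the involutions over a given $d\in D$ form a single $W$-class, of size $p$. So there is only one candidate for the class $D$ in $E$. The triality condition passes to fiber products and quotients. Hence the extensions satisfying it form a subgroup $\mathcal T(X)$ of $H^2(X,W)$.

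Since $K=O^p(K)$, we have $H^1(K,W)=0$ and $H^2(K,W)=\Hom(M(K),W)$. So a class in $\mathcal T(X)$ which vanishes on $K$ is inflated from $\mathcal T(X/K)$. It remains to show that $|\mathcal T(X)|\le p^{h(P)}$ when $K=1$. Note that $P$ is a $p$-loop.

Given $E$, choose one lift of each $d\in D$. The other lifts differ from it by elements of $[W,d]$, a group of order $p$ which depends only on the part containing $d$. If we change the lifts of $d,e$ in a line $\{d,e,f\}$, then $ede$ changes by an isomorphic image of each of the two changes, and these isomorphisms depend only on the action of $S_3$ on $W$. So, with suitable lifts, the square of $E$ is the table of $P_\xi$ for some $\xi\in H^2(P)$.

Suppose that two extensions give the same $\xi$. Adjusting the lifts, we may assume that they give the same cocycle. In their Baer difference, the chosen lifts then form a subsquare. It is closed under conjugation by its own elements, so the subgroup it generates does not contain $W$. That subgroup is therefore a complement to $W$, and the two classes are equal.
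\end{proof}

\section{Cohomology}\label{sec:coh}

For a finite group $X$, let $2^{\Delta(X)}$ be the product of the orders of the noncentral factors in a chief series, and let $2^{\Delta_p(X)}$ be its $p$-part. Note that $\Delta(K)\le\Delta(X)$ for $K$ normal in $X$. If $X$ is a triality group, then by Lemmas \ref{lem:tri}(2) and \ref{lem:size},
\begin{equation}\label{eq:Delta}
\Delta(X)\le5\log n(X)+2 .
\end{equation}

We need two theorems on linear groups. Aschbacher and Guralnick \cite{AG} proved that $|H^1(X,W)|<|W|$ for a faithful irreducible $\FF_pX$-module $W$. Kov\'acs and Robinson \cite{KR} proved that a finite completely reducible linear group of dimension $k$ is generated by $\lfloor3k/2\rfloor$ elements.

For any nontrivial irreducible $W$, the first theorem and the inflation-restriction sequence give
\begin{equation}\label{eq:H1}
|H^1(X,W)|\le|W|\cdot|\Hom_X(C_X(W),W)|\le|W|\,2^{\Delta(X)} .
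\end{equation}
Indeed, if $W^k$ is the largest such quotient of $C_X(W)$, then the group of homomorphisms has order at most $|W|^k$.

We also use a crude bound. If $X$ has $g$ generators and $K$ is a normal subgroup with $\log|K|=\ell$, then
\begin{equation}\label{eq:crude}
|H^2(X,W)|\le|H^2(X/K,W^K)|\cdot|W|^{g\ell+\ell^2}.
\end{equation}
This follows from the Hochschild--Serre spectral sequence, since $K$ has at most $\ell$ generators, and a Sylow $p$-subgroup of $K$ has a presentation with at most $\ell^2$ relations.

\begin{lemma}\label{lem:perfect}
If $X=O^p(X)$, then $\log\big(|X|_p\,|M(X)|_p\big)\le4\Delta_p(X)\Delta(X)$.
\end{lemma}

\begin{proof}
Let $B$ be a minimal normal subgroup. We compare $X$ with $X/B$. If $p\nmid|B|$, the left side is the same for both. This is also true if $B$ is central of order $p$, by Ganea's exact sequence
\[
B\otimes X/X'\to M(X)\to M(X/B)\to B\to X/X' ,
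\]
since $|X/X'|$ is prime to $p$. In the remaining cases, $B$ is noncentral, and
\[
|M(X)|_p\le|M(X/B)|_p\,|H_1(X/B,B/B')|_p\,|M(B)_X|_p ,
\]
where the subscript $X$ denotes coinvariants. If $B$ is nonabelian, the middle factor is $1$, and $\log|M(B)|_p\le(\log|B|_p)^2$ by restriction to a Sylow subgroup. If $B$ is abelian, the middle factor is at most $|B|2^{\Delta(X)}$, by duality and \eqref{eq:H1}. The last factor is then at most $|(B\otimes B)_X|=|\Hom_X(B,B^*)|\le|B|$. In both cases, the left side exceeds its value for $X/B$ by at most $4\Delta(X)\log|B|_p$. Now use induction.
\end{proof}

\begin{corollary}\label{cor:order}
If $X$ is a triality group with $n(X)<2^{m+1}$, then $|X|\le2^{O(m^2)}$.
\end{corollary}

\begin{proof}
Apply the lemma to $X$ for odd $p$. For $p=2$, apply it to $X'$, which has index $2$ and is generated by elements of order $3$. Sum over $p$ and use \eqref{eq:Delta}.
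\end{proof}

Cohomology of dimension about $m^3$ does occur for the modules $W_2$ and $W_3$. It does not occur for larger modules:

\begin{proposition}\label{prop:H2}
Let $X$ be a triality group with $n(X)<2^{m+1}$. Let $W$ be an irreducible $\FF_pX$-module of dimension at least $3$ over $\End_X(W)$, with $\log|W|\le5(m+1)$. Then $|H^2(X,W)|\le|W|^{O(m^2)}$.
\end{proposition}

\begin{proof}
$W$ is not a module for $S_3$, so $G\ne1$. Let $K\le G$ be minimal among the noncentral normal subgroups of $X$, and set $Z=K\cap Z(X)$ and $U=K/Z$. We shall prove that
\begin{equation}\label{eq:step}
|H^2(X,W)|\le|H^2(X/K,W^K)|\cdot|W|^{O(m\log|U|)} .
\end{equation}
Since $W^K$ is $W$ or $0$, the proposition follows by iterating this and using \eqref{eq:Delta}. Recall that $X$ has at most $m+3$ generators and that $K=[K,X]$.

If $U$ is nonabelian, then $K$ is perfect, so $|K|\le|U|^2$, and \eqref{eq:crude} applies. If $U$ is abelian, then $K$ is nilpotent, and $K=[K,X]$ forces $|K|$ to be a power of the prime dividing $|U|$. If this prime is not $p$, then \eqref{eq:step} is clear. So assume that $K$ is a $p$-group, and let
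\[
C=C_G(U)\cap C_G(W).
\]
Then $K\le C$ and $K'\le[K,C]\le Z$.

\emph{Some estimates.} $C_G(W)/C$ is isomorphic to a normal subgroup of the irreducible group $X/C_X(U)$. By Kov\'acs and Robinson, $C_X(W)/C$ therefore has at most $\frac32\dim U+2$ generators. The same holds with $U$ and $W$ interchanged. So the first inequality in \eqref{eq:H1} gives
\begin{equation}\label{eq:H1C}
\log|H^1(X/C,W)|,\ \log|H^1(X/C,U^*)|\ =\ O(\log|U|+\log|W|).
\end{equation}
The $p$th power map on $K/K'$ has central image, so it is trivial. Thus $K/[K,C]$ is an $\FF_p[X/C]$-module with no trivial quotient. It is an extension of $U$ by the trivial module $Z/[K,C]$, and hence
\begin{equation}\label{eq:index}
|Z:[K,C]|\le|H^1(X/C,U^*)| .
\end{equation}
In the same way, $|Z:K'|\le|H^1(X,U^*)|$. Also $K'$ is a quotient of $(U\otimes U)_X$, so $|K'|\le|U|$. By \eqref{eq:H1}, both $\log|Z|$ and $\log|H^1(X,W)|$ are $O(m)$.

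\emph{Two invariants.} Let $\xi\in H^2(X,W)$ define the extension $E$, and use a tilde for lifts to $E$. For $z\in Z$, the map $x\mapsto[\tilde z,\tilde x]$ is a crossed homomorphism $X\to W$. Its class $\varphi_z$ defines a homomorphism
\[
\varphi:Z\to H^1(X,W),
\]
which is additive in $\xi$. If $\varphi=0$, then every $z$ has a unique lift in $Z(E)$, because $W^X=0$. In that case $\xi$ is inflated from $X/Z$. Note that each $\varphi_z$ restricts to an $X$-homomorphism $C\to W$.

Next, $[K,C']=1$ by the three subgroups lemma. So for $k\in K$ and $y\in C'$, we have $[\tilde k,\tilde y]\in W$. This is multiplicative in each variable, and is trivial for $k\in Z$. It defines an $X$-homomorphism
\[
\beta:C'\to Y:=\Hom(U,W),\qquad\beta(y)(k)=[\tilde k,\tilde y],
\]
which is also additive in $\xi$.

Let $Y_1$ be the largest submodule of $Y$ whose composition factors are all trivial. A central chief factor has no nonzero $X$-homomorphism to $Y/Y_1$, and any other has at most $|Y|$. Hence the classes $\xi$ with $\beta(C')\le Y_1$ form a subgroup of index at most
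\[
|Y|^{\Delta(X)}=|W|^{O(m\log|U|)} .
\]
Fix $\xi$ in this subgroup. Then $C'/\ker\beta$ is hypercentral in the triality group $X/\ker\beta$, so it is central by Lemma \ref{lem:tri}(1). That is, $\beta(C')\le\Hom_X(U,W)$.

\emph{A vanishing argument.} For $k\in U$ and $x,v\in C$, set $\tau(k,x,v)=\varphi_{[k,x]}(v)\in W$. This is the triple commutator $[[\tilde k,\tilde x],\tilde v]$, and it is additive in each variable. Since $W$ is central in the preimage of $C$, the Hall--Witt identity gives
\begin{equation}\label{eq:HW}
\tau(k,x,v)=\tau(k,v,x)+\beta([x,v])(k).
\end{equation}
We claim that $\tau=0$.

The variable $v$ enters $\tau$ through $X$-homomorphisms $C\to W$. The variable $x$ enters through an $X$-homomorphism from $C$ to $\Hom(U,Z)$, which is a direct sum of copies of $U^*$. So in both variables, $\tau$ factors through the largest semisimple $\FF_pX$-quotient of $C$. If $\tau\ne0$, then this quotient has simple submodules $V_1,V_2$, and there are $k\in U$ and $x\in V_1$, such that $v\mapsto\tau(k,x,v)$ maps $V_2$ onto $W$.

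Keep $k$ and $x$ fixed, and let $v$ range over $V_2$. The two terms on the right of \eqref{eq:HW} lie, respectively, in
\[
\{\psi(x):\psi\in\Hom_X(V_1,W)\}\quad\text{and}\quad\{\psi(k):\psi\in\Hom_X(U,W)\}.
\]
By Schur's lemma, each of these has dimension at most $1$ over $\End_X(W)$. So $W$ has dimension at most $2$, a contradiction. This proves the claim.

Thus $\varphi$ maps $[K,C]$ into $H^1(X/C,W)$. The number of such $\varphi$ is at most
\[
|H^1(X/C,W)|^{\log|Z|}\cdot|H^1(X,W)|^{\log|Z:[K,C]|},
\]
which is $|W|^{O(m\log|U|)}$ by \eqref{eq:H1C} and \eqref{eq:index}. Altogether,
\[
|H^2(X,W)|\le|H^2(X/Z,W)|\cdot|W|^{O(m\log|U|)} .
\]
Applying \eqref{eq:crude} to the normal subgroup $U$ of $X/Z$ gives \eqref{eq:step}.
\end{proof}

\section{Loops of Arbitrary Order}\label{sec:all}

\begin{theorem}\label{thm:rest}
The number of Moufang loops whose order is less than $2^{m+1}$ and is not a power of $2$ is $O(2^{9m^4/512-cm^3})$.
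\end{theorem}

\begin{proof}
A square of order $n$ comes from at most $n^2$ loops, so it suffices to count squares. Let $H$ be a triality group with $n=n(H)$ as in the statement, and let $K=O^2(G)$. Then $H/K$ has the square of a Moufang $2$-loop $P$, say of type $(r,s)$.

Take a chief series $K=A_0>A_1>\dots>A_\ell=1$ of $H$ inside $K$. By Lemma \ref{lem:tri}, the central factors do not change the square, and at most $m$ factors are noncentral. By Lemma \ref{lem:small}, each noncentral factor $U$ is of one of four kinds:
\begin{itemize}
\item[a.] $U\cong W_2$.
\item[b.] $U\cong W_p$ with $p$ odd.
\item[c.] $U$ is abelian, of dimension at least $3$ over $\End_H(U)$.
\item[d.] $U$ is nonabelian.
\end{itemize}
Fix $r$, $s$, and the sequence of kinds and values $n(U)$. There are $2^{O(m^2)}$ ways to do this. Let $z$ be the number of factors of kind (a), and let $t$ be the sum of $\log n(U)$ over the other kinds. With $j=r+s+z$, we have $n=2^{j+t}$ and $t\ge1$.

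The group $K$ centralizes all the factors except those of kinds (c) and (d). So $\Delta(K)\le5t$ by Lemma \ref{lem:size}, and Lemma \ref{lem:perfect} gives $2z\le\log|K|_2\le100t^2$. Since also $z\le m$,
\begin{equation}\label{eq:z}
z\le8t\sqrt m .
\end{equation}

Now suppose that the square of $H/A_{i-1}$ is known, and that $U=A_{i-1}/A_i$ is noncentral. Let $X$ be the universal triality group for this square. Pull $H/A_i$ back along $X\to H/A_{i-1}$. The result is a triality group $E$ which is an extension of $X$ by $U$ and has the same square as $H/A_i$. We bound the number of possibilities for that square. Note that $X$ and $H/A_{i-1}$ have the same noncentral chief factors. Also, for every $p$, the $p$-part of $|M(O^p(G(X)))|$ is $2^{O(m^2)}$, by Lemma \ref{lem:perfect} and \eqref{eq:Delta}.

\emph{Kind} (a). $X/O^2(G(X))$ is a central extension of $H/K$, so it has the square of $P$. By Lemmas \ref{lem:central} and \ref{lem:h}, there are at most $2^{h_r+O(m^2)}$ possibilities.

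\emph{Kind} (b). If $b$ earlier factors were isomorphic to $W_p$, then the square of $X/O^p(G(X))$ has order at most $p^b$. The same two lemmas give at most $p^{b^3/6+O(m^2)}$ possibilities. Suppose that $W_p$ occurs $b_p$ times in all. Then $\sum_pb_p\log p\le t$, the sum being over odd $p$, and
\[
\sum_p\sum_{b<b_p}\frac{b^3}6\log p\ \le\ \sum_p\frac{(b_p\log p)^4}{24(\log3)^3}\ \le\ \frac{t^4}{95}.
\]
So these steps together contribute a factor of at most $2^{t^4/95+O(tm^2)}$.

\emph{Kind} (c). $X$ has at most $|X|$ irreducible modules over $\FF_p$, so Corollary \ref{cor:order} gives $2^{O(m^2)}$ choices for $U$. By Proposition \ref{prop:H2}, there are $|U|^{O(m^2)}$ choices for the extension. The class $D$ in $E$ is determined by one element over a fixed involution of $X$, for which there are at most $|U|$ choices. By Lemma \ref{lem:size}, these steps together contribute $2^{O(tm^2)}$.

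\emph{Kind} (d). Here $U=T^k$ has order $2^{O(m)}$. So there are $2^{O(m)}$ choices for $U$, and $|\Aut(U)|\le|T|^{2k}k!=2^{O(m\log m)}$. The group $E$ embeds in $X\times\Aut(U)$. It is determined, with its class $D$, by at most $m+3$ generating involutions, each of which has one of the $3n(X)$ distinguished involutions of $X$ as its first coordinate. So there are $2^{O(m^2\log m)}$ possibilities. At most $t$ steps are of this kind.

By Corollary \ref{cor:top}, the choice of $P$ and the $z$ factors $2^{h_r}$ from kind (a) together contribute at most $2^{9j^4/512+O(m^2)}$. Using \eqref{eq:z} for the errors from kind (a), the logarithm of the number of squares is at most
\[
\frac9{512}j^4+\frac{t^4}{95}+O(tm^{5/2}).
\]
Let $u=m-j$. Since $j+t<m+1$ and $t\ge1$, we have $1\le u\le m$ and $t<u+1$. Hence $j^4\le m^4-um^3$ and $t^4\le um^3+15um^2$. So the logarithm is at most
\[
\frac9{512}m^4-\Big(\frac9{512}-\frac1{95}\Big)um^3+O(um^{5/2}).
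\]
Since $9/512>1/95$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Theorem \ref{thm:p}, there are $(1+O(2^{-cm^3}))E_2(m)$ Moufang loops of order $2^m$, and $E_2(m)=2^{9m^4/512+O(m^2)}$. The same theorem shows that those of order $2^j$ with $j<m$ are negligible. Theorem \ref{thm:rest} disposes of all other orders up to $x$. Almost all the loops of order $2^m$ have $\Phi$-class $\le2$, and so are extra. Only $2^{O(m^3)}$ of them are groups \cite{Hi}.
\end{proof}

A conjugacy closed loop is isomorphic to all of its loop isotopes \cite{GR}. So we also have:

\begin{corollary}
The formula in Theorem \ref{thm:all} remains true when Moufang loops are counted up to isotopy.
\end{corollary}

\section{Conclusion}

The terms of $E_2(m)$ can be accurate even for small $m$. The term with $(r,s)=(8,1)$ is $(2^{92}-1)/|\GL_8(2)|\approx9.26\cdot10^8$, while the exact number of code loops of order $512$ is $937{,}791{,}557$ \cite{OV}.

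The quartic growth in Theorem \ref{thm:p} occurs only for the primes $2$ and $3$. For $p\ge5$, a Moufang $p$-loop of class two is a group \cite{Hs}, so $h(V)\le r+\binom r2$. Lemma \ref{lem:h}(2) then gives $h(Q)=O(m^2)$ whenever $|Q|\le p^m$, and hence there are at most $p^{O(m^3)}$ Moufang loops of order $p^m$. Groups already show that the exponent has order $m^3$. We have not determined its leading coefficient.

\end{document}
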